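\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Necessary and sufficient conditions for the dynamical symmetry between attractive and repulsive atoms in an infinite optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which initial states of $N$ bosons or spin-$\frac12$ fermions in the Hubbard model on $\mathbb Z^d$ have the same dynamics for the interaction strengths $U$ and $-U$. Invariance of the state under complex conjugation combined with a sign change on one sublattice is known to be sufficient. We prove a converse for every $N\ge2$ and every $d$. The occupation statistics of an exponentially localized pure state is even in $U$ at all times if and only if the state has this invariance up to a phase, or its particles never collide. Every other such state reveals the sign of the interaction in first order in $U$, and for all but finitely many values of $U$. For bosons released from a finite part of a chain there is no exceptional value $U\neq0$. When all observables covered by the symmetry are admitted, we obtain a necessary and sufficient condition for arbitrary mixed states at any fixed $U\ne0$.
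\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical lattices realize the Bose- and Fermi-Hubbard models with an interaction whose magnitude and sign can be tuned \cite{Bloch}. The atoms can be prepared on selected sites, released, and detected site by site \cite{Preiss}. Their motion shows effects that have no counterpart in free space. A prominent one is the stability of repulsively interacting pairs \cite{Winkler}.

The starting point of this work is the explanation of that stability by Deuchert, Sakmann, Streltsov, Alon and Cederbaum \cite{Deuchert}. Extending results for the Bose-Hubbard dimer \cite{Sakmann} and for expanding Fermi gases \cite{Schneider}, their Theorem~2 gives a class of initial states and a class of observables whose expectation values do not depend on the sign of $U$. Both classes are defined by invariance under one antiunitary operator $\Theta$. Yu, Sun and Zhai \cite{Yu} extended the argument to any antiunitary operator that anticommutes with the one-particle Hamiltonian and commutes with the interaction. All these theorems give sufficient conditions. In the other direction, Beggi \textit{et al.} \cite{Beggi} exhibited particular two-particle states on a chain whose correlations do depend on the sign. To our knowledge, it has remained open whether states outside the known class can have the symmetry for some other reason.

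The question is related to phase retrieval for Schr\"odinger evolutions, where one asks whether the modulus of a solution determines the initial state. That problem has been studied on the real line \cite{Jaming,Pineau} and on finite graphs \cite{JamingMayeli}. Here the configuration space is an infinite lattice of dimension $dN$, and the dynamics is in general not solvable.

In this work we show that the class of Ref.~\cite{Deuchert} is complete among exponentially localized pure states, apart from a global phase and from states that never feel the interaction (Theorem~1). Measurements of the occupation numbers suffice to see this. For bosons released from a finite part of a chain, any single $U\neq0$ suffices as well (Theorem~2). Mixed states and general observables are treated in Theorem~3. In Sect.~\ref{sec:finite} we reduce the symmetry to a bilinear identity between wavefunctions. In Sect.~\ref{sec:asym} the limit of large imaginary time turns this identity into differential equations. The theorems are stated and proved in Sect.~\ref{sec:sym}, and Sect.~\ref{sec:sum} contains a summary. The asymptotic estimates and the proof for $d\ge2$ are given in the appendices.

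\section{Dynamics at finite time}
\label{sec:finite}

\subsection{The model and its antiunitary symmetry}

We use first quantization and set $\hbar$ and the hopping amplitude to one. A configuration of $N\geq2$ particles is $x=(x_1,\dots,x_N)\in\mathbb Z^{D}$, where $D=dN$. The indices $i,j$ label particles, $\mu,\nu$ label lattice directions, and $l=(i,\mu)$ runs over all $D$ coordinates. With unit vectors $e_l$, the Hamiltonian is
\begin{equation}
H(U)=-T+UV,\quad (T\psi)(x)=\sum_l[\psi(x-e_l)+\psi(x+e_l)],\quad V=\sum_{\{i,j\}\in\mathcal P}V_{ij},
\end{equation}
where $V_{ij}$ multiplies by $\delta_{x_i,x_j}$. It is bounded on $\ell^2(\mathbb Z^D)$.

For bosons $\psi$ is symmetric and $\mathcal P$ contains all pairs. For fermions we fix $N_\uparrow,N_\downarrow\ge1$. Then $\psi$ is antisymmetric within each spin species and $\mathcal P$ contains the pairs of opposite spin. We label the particles so that $\{1,2\}\in\mathcal P$. In both cases the permutations of identical particles act transitively on $\mathcal P$, and every particle $j\ge3$ interacts with particle 1 or particle 2.

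Write $\psi_U(t)=e^{-iH(U)t}\psi$. Our observable is the occupation statistics
\begin{equation}
P_U(x,t)=|\psi_U(x,t)|^2 ,
\end{equation}
which is spin resolved for fermions. It determines the pair probability and all $p$-particle densities.

Let $[x]=\sum_lx_l$ and define the antiunitary involution
\begin{equation}
(\Theta\psi)(x)=(-1)^{[x]}\,\overline{\psi(x)} .
\end{equation}
It anticommutes with $T$ and commutes with $V$, so that \cite{Schneider,Deuchert,Yu}
\begin{equation}
\Theta\, e^{-iH(U)t}\,\Theta=e^{-iH(-U)t}.
\label{eq:theta}
\end{equation}
Theorem~2 of Ref.~\cite{Deuchert} requires the real and imaginary parts of $\psi$ to be eigenfunctions of $(-1)^{[x]}$ with opposite eigenvalues. This is the condition $\Theta\psi=\pm\psi$. Its condition on the observable is $\Theta O\Theta=O$.

\medskip\noindent\textbf{Definition:} \textit{A state $\psi$ is exponentially localized if $\|\psi\|_\gamma=\sum_x|\psi(x)|e^{\gamma\sum_l|x_l|}<\infty$ for some $\gamma>0$. It is collision-free if $Ve^{iTt}\psi=0$ for all $t$.}\medskip

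A collision-free state evolves as $e^{iTt}\psi$ for every $U$.

\subsection{The part of the occupation statistics that is odd in $U$}

Set $a=\psi$ and $b=\Theta\psi$. By Eq.~\eqref{eq:theta}, $\overline{a_U(x,t)}=(-1)^{[x]}b_{-U}(x,t)$. Hence
\begin{equation}
P_U-P_{-U}=(-1)^{[x]}\,\big(a_Ub_{-U}-a_{-U}b_U\big),
\label{eq:odd}
\end{equation}
with all factors evaluated at $(x,t)$. The right-hand side is entire in $t$, and its Taylor coefficients are polynomials in $U$. We may therefore put $t=-i\tau$. Duhamel's formula gives $a_U=a^{(0)}-Ua^{(1)}+O(U^2)$, where
\begin{equation}
a^{(0)}(\tau)=e^{\tau T}a,\qquad a^{(1)}(\tau)=\int_0^\tau e^{(\tau-\sigma)T}\,V\,e^{\sigma T}a\;d\sigma .
\label{eq:duhamel}
\end{equation}
Thus $\partial_UP_U|_{U=0}$ vanishes identically if and only if
\begin{equation}
a^{(0)}(x,\tau)\,b^{(1)}(x,\tau)=b^{(0)}(x,\tau)\,a^{(1)}(x,\tau)\quad\text{for all $x$ and all $\tau>0$.}
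\label{eq:bilinear}
\end{equation}

From now on we study Eq.~\eqref{eq:bilinear} for any two exponentially localized states $a,b$ of the same particles. For Theorem~2 we also need hopping in one direction only. We therefore allow $T$ in Eq.~\eqref{eq:duhamel} to be replaced by
\[
(T_\eta a)(x)=\sum_l[a(x-e_l)+\eta\,a(x+e_l)],\qquad\eta\in\{0,1\}.
\]
The physical case is $\eta=1$.

\section{Asymptotic dynamics}
\label{sec:asym}

The transform $\hat a(k)=\sum_xa(x)e^{k\cdot x}$ is holomorphic in the tube $\mathcal T=\{k\in\mathbb C^D:|\mathrm{Re}\,k_l|<\gamma\}$. It turns $T_\eta$ into multiplication by
\[
E(k)=\sum_l\varepsilon(k_l),\qquad\varepsilon(k_l)=e^{k_l}+\eta e^{-k_l}.
\]
We call $v_l=\varepsilon'(k_l)$ the velocities. For the pair $\{1,2\}$ we write $k_1=\kappa+p$, $k_2=\kappa-p$ and $k'=(k_3,\dots,k_N)$, and we define
\begin{align}
\Delta(k)&=E(k)-E(\kappa,\kappa,k')=\sum_\mu2\varepsilon(\kappa_\mu)(\cosh p_\mu-1),\label{eq:Delta}\\
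\omega_\kappa(q)&=\sum_\mu2\varepsilon(\kappa_\mu)(1-\cos q_\mu).
\end{align}
The Fourier representation of $\delta_{x_1,x_2}$ shows that $V_{12}a^{(0)}(\sigma)$ has the transform $e^{\sigma E(\kappa,\kappa,k')}u_a(\sigma)$, where
\begin{equation}
u_a(\sigma)=\int_{[-\pi,\pi]^d}\frac{dq}{(2\pi)^d}\,e^{-\sigma\omega_\kappa(q)}\,\hat a(\kappa+iq,\kappa-iq,k').
\label{eq:u}
\end{equation}
The pair therefore contributes $e^{\tau E(k)}\int_0^\tau e^{-\sigma\Delta}u_a(\sigma)\,d\sigma$ to the transform of $a^{(1)}$. Near a real $k$ with $p\ne0$, the integral converges for $\tau\to\infty$ to
\begin{equation}
G_a^{12}=\int_{[-\pi,\pi]^d}\frac{dq}{(2\pi)^d}\,\frac{\hat a(\kappa+iq,\kappa-iq,k')}{\Delta+\omega_\kappa(q)} .
\label{eq:G}
\end{equation}
We define $G_a^{ij}$ in the same way and set $G_a=\sum_{\mathcal P}G_a^{ij}$. This function is holomorphic near the set $\Omega$ of real $k\in\mathcal T$ with pairwise distinct $k_1,\dots,k_N$.

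Along the ray $x=\tau v$ the wavefunctions are governed by a single saddle point. For $f$ holomorphic near a real point $k$ and small $\theta_0>0$, the saddle point expansion \cite{Hormander} reads
\begin{equation}
\frac{\int_{|\theta_l|\le\theta_0}e^{\tau\phi(\theta)}f(k+i\theta)\,d\theta}{\int_{|\theta_l|\le\theta_0}e^{\tau\phi(\theta)}\,d\theta}\;\sim\;\av f:=\sum_{n\ge0}\tau^{-n}(L_nf)(k),
\label{eq:saddle}
\end{equation}
where $\phi(\theta)=E(k+i\theta)-E(k)-i\theta\cdot v$. The $L_n$ are linear differential operators. Their coefficients are polynomials in $1/\varepsilon''(k_l)$ and the derivatives of $\varepsilon$, and they commute with permutations of the $k_l$. The first two are
\begin{equation}
L_0=1,\qquad L_1=\sum_l\Big[-\frac{\partial_l^2}{2\varepsilon''(k_l)}+\frac{\varepsilon'''(k_l)\,\partial_l}{2\varepsilon''(k_l)^2}\Big].
\label{eq:L1}
\end{equation}
We regard $\av f$ as a formal series, which makes sense for meromorphic $f$ too. Integration by parts in $\theta_l$ has exponentially small boundary terms and gives
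\begin{equation}
\av{v_lf}=v_l\av f-\tau^{-1}\av{\partial_lf}.
\label{eq:parts}
\end{equation}

In App.~\ref{app:saddle} we show that Eq.~\eqref{eq:bilinear} implies, to all orders in $1/\tau$,
\begin{equation}
\av{\hat a}\av{G_b}=\av{\hat b}\av{G_a}\qquad\text{on }\Omega .
\label{eq:formal}
\end{equation}
We will use identities of this form through the following rule. If $f_1\not\equiv0$ and $m=f_2/f_1$, then
\begin{equation}
\av{f_1}\av{g_2}=\av{f_2}\av{g_1}\quad\Longrightarrow\quad g_2=mg_1\ \text{ and }\ \Gamma(m,g_1/f_1)=0,
\label{eq:rule}
\end{equation}
where
\[
\Gamma(m,s)=\sum_l\frac{\partial_lm\;\partial_ls}{\varepsilon''(k_l)}.
\]
The first conclusion is the coefficient of $\tau^0$. Once it is inserted, Eq.~\eqref{eq:L1} and the product rule reduce the coefficient of $\tau^{-1}$ to
\[
f_1L_1g_2+g_2L_1f_1-f_2L_1g_1-g_1L_1f_2=-f_1^2\,\Gamma(m,g_1/f_1).
\]

Equation~\eqref{eq:u} also identifies the collision-free states of the chain. For any $a\in\ell^2$ it holds for almost all imaginary $(\kappa,k')$. If $d=1$ and $\varepsilon(\kappa)\neq0$, then $u_a\equiv0$ means that $\hat a$ is orthogonal to all powers of $\cos q$, that is, odd in $q$. So a state of the chain is collision-free exactly when it is antisymmetric in $x_1,x_2$. There is no such state for bosons. For fermions these are the totally antisymmetric wavefunctions, which have total spin $N/2$.

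\section{Dynamical symmetry in the $N$-particle system}
\label{sec:sym}

\subsection{The pure states whose occupation statistics is invariant under $U\to-U$}

We can now state the main result.

\medskip\noindent\textbf{Theorem~1:} \textit{Let $\psi$ be an exponentially localized state of $N\ge2$ bosons, or of $N_\uparrow,N_\downarrow\geq1$ fermions, on $\mathbb Z^d$ with $d\ge1$. The following statements are equivalent.}
\begin{itemize}
\item[(a)] \textit{$P_U(x,t)=P_{-U}(x,t)$ for all $x$, $t$ and $U$.}
\item[(b)] \textit{For infinitely many values of $U$, this equality holds for all $x$ and all $t$ in some open interval.}
\item[(c)] \textit{$\partial_UP_U(x,t)|_{U=0}=0$ for all $x$ and $t$.}
\item[(d)] \textit{$\Theta\psi=e^{i\alpha}\psi$ for some real $\alpha$, or $\psi$ is collision-free.}
\end{itemize}

In the first case of (d), the state $e^{i\alpha/2}\psi$ belongs to the class of Ref.~\cite{Deuchert}. The proof rests on the fact that Eq.~\eqref{eq:bilinear} has only trivial solutions.

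\medskip\noindent\textbf{Proposition:} \textit{Let $\eta=1$, or let $\eta=0$ and $d=1$. Let $a,b$ be exponentially localized states that satisfy Eq.~\eqref{eq:bilinear}, and suppose that $Va^{(0)}$ does not vanish identically. Then $b$ is a constant multiple of $a$.}

\medskip\noindent\textbf{Proof of Theorem~1:} Statement (d) implies (a), by Eq.~\eqref{eq:odd} in the first case and because the evolution is free in the second. Statement (a) implies (b). If (b) holds, every Taylor coefficient in $t$ of Eq.~\eqref{eq:odd} is a polynomial in $U$ with infinitely many zeros. This gives (a), and hence (c). Finally, (c) is Eq.~\eqref{eq:bilinear} for $a=\psi$ and $b=\Theta\psi$. If $\psi$ is not collision-free, the Proposition shows that $\Theta\psi$ is a multiple of $\psi$. The factor has modulus one because $\Theta$ preserves the norm. $\blacksquare$

\medskip\noindent\textbf{Proof of the Proposition:} The ratio $m=\hat b/\hat a$ is meromorphic on the connected tube $\mathcal T$ and invariant under permutations of identical particles. We have to show that it is constant. Choose a real point $k^0\in\mathcal T$ with $k^0_1=k^0_2$ and no other coincidence among the $k_i^0$. Let $B$ be a small complex ball around it. All terms of $G_a$ other than $G_a^{12}$ are holomorphic in $B$, so the singularity of a single pair can be isolated. We treat $d=1$ here and $d\ge2$ in App.~\ref{app:higher}.

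For $d=1$ the integral in Eq.~\eqref{eq:G} follows from
\[
\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{e^{iqr}}{\cosh p-\cos q}=\frac{e^{-|pr|}}{\sinh|p|},\qquad r\in\mathbb Z .
\]
Put $w=v_1-v_2=2\varepsilon(\kappa)\sinh p$. At the real points of $B$ with $\pm p>0$, the function $G_a^{12}$ equals
\begin{equation}
G_a^\pm=\pm\frac1w\sum_xa(x)\,e^{\kappa(x_1+x_2)\mp p|x_1-x_2|+k'\cdot x'},
\end{equation}
where $x'=(x_3,\dots,x_N)$. Both expressions are meromorphic in all of $B$. By analytic continuation, Eq.~\eqref{eq:formal} holds throughout $B$ with either sign. Subtracting the two versions removes all other pairs and leaves
\begin{equation}
\av{\hat a}\av{f_b}=\av{\hat b}\av{f_a},\qquad f_a=G_a^+-G_a^-=\frac{\hat a(k_1,k_2,k')+\hat a(k_2,k_1,k')}{w}.
\label{eq:jump}
\end{equation}
Here $f_a\not\equiv0$. Otherwise $a^{(0)}$ would be antisymmetric in $x_1,x_2$, and $Va^{(0)}$ would vanish. Rule \eqref{eq:rule} gives $f_b=mf_a$.

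The functions $f_a,f_b$ are odd under $k_1\leftrightarrow k_2$. We make this exchange in Eq.~\eqref{eq:jump}, cancel the overall sign, and add the result to Eq.~\eqref{eq:jump}. This yields
\begin{equation}
\av{f_a}\av{wf_b}=\av{f_b}\av{wf_a}.
\label{eq:sym}
\end{equation}
By rule \eqref{eq:rule}, $0=\Gamma(m,w)=\partial_1m-\partial_2m$. This identity extends to $\mathcal T$ and, by permutation invariance, to every pair in $\mathcal P$. These pairs connect all particles, so all $\partial_lm$ are equal. Consequently
\[
\Gamma(m,\cdot)=(\partial_1m)\,Y,\qquad Y=\sum_l\varepsilon''(k_l)^{-1}\partial_l .
\]

It remains to exclude a dependence of $m$ on the total momentum. Insert Eq.~\eqref{eq:parts} into Eq.~\eqref{eq:sym}. Since $\partial_1-\partial_2=\partial_p$, we obtain
\[
\av{f_a}\av{\partial_pf_b}=\av{f_b}\av{\partial_pf_a}.
\]
Rule \eqref{eq:rule} now gives $(\partial_1m)\,Yh=0$, where $h=\partial_pf_a/f_a$. If $m$ is not constant, then $Yh=0$. Because $Yw=0$, also $Y(wh)=0$.

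On the other hand, $f_a$ is odd in $p$. Its order $n$ along the hyperplane $p=0$ is therefore odd, and in particular nonzero. Near a generic point of that hyperplane $wh$ is holomorphic, with the value $2n\varepsilon(\kappa)$ at $p=0$. The vector field $Y$ is tangent to the hyperplane, so
\[
Y(wh)\big|_{p=0}=2n\,\varepsilon'(\kappa)/\varepsilon''(\kappa)\not\equiv0 .
\]
This is a contradiction, and $m$ is constant. $\blacksquare$

\medskip
We turn to some consequences. For bosons on a chain the second alternative in (d) is empty, so the condition of Ref.~\cite{Deuchert} is necessary as it stands, up to a phase. In higher dimensions the second alternative is needed even for bosons. On $\mathbb Z^2$, multiply an antisymmetric function of the $N$ first coordinates by an antisymmetric function of the $N$ second coordinates. The product is a collision-free bosonic state, and it need not be an eigenvector of $\Theta$.

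As an example, consider a boson pair on the chain with an exponentially localized envelope, $\psi(x_1,x_2)=f(x_1)\delta_{x_1,x_2}$. Here $\Theta\psi=\bar\psi$, so the symmetry holds exactly when $f$ is real up to a constant phase. Expanding the propagator to third order gives
\begin{equation}
P_U(y,y,t)-P_{-U}(y,y,t)=\tfrac43\,Ut^3\,\mathrm{Im}\big\{\overline{f(y)}\,[f(y+1)+f(y-1)]\big\}+O(t^4).
\end{equation}
The non-normalizable states $f(y)=e^{iQy}$ of Ref.~\cite{Deuchert} have the symmetry for every center of mass quasi-momentum $Q$. By Theorem~1 they lose it for $Q\notin\pi\mathbb Z$ when multiplied by any positive, exponentially localized envelope.

\subsection{A single value of the interaction strength}

Theorem~1 leaves room for finitely many exceptional values of $U$. For bosons prepared in a finite part of a chain there are none.

\medskip\noindent\textbf{Theorem~2:} \textit{Let $\psi$ be a finitely supported state of $N\ge2$ bosons on $\mathbb Z$, and fix $U\ne0$. Then $P_U(x,t)=P_{-U}(x,t)$ for all $x$ and all $t$ in an open interval if and only if $\Theta\psi=e^{i\alpha}\psi$ for some real $\alpha$.}

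\medskip\noindent\textbf{Proof:} Only necessity has to be shown. Suppose that $\psi$ and $\Theta\psi$ span a two-dimensional space $W$. The right-hand side of Eq.~\eqref{eq:odd} is bilinear and antisymmetric in $(a,b)$. Hence $a_Ub_{-U}=a_{-U}b_U$ for all $a,b\in W$ and all complex times.

For $0\ne a\in W$ let $\deg a$ be the largest value of $[x]$ on the support of $a$. Let $a_*$ be the restriction of $a$ to the level $[x]=\deg a$. We can choose a basis $a,b$ of $W$ with $a_*,b_*$ linearly independent. Indeed, if $b_*=ca_*$, we replace $b$ by $b-ca$, which has lower degree.

In $-H(U)=T_0+T_0^\dagger-UV$ the three terms raise $[x]$ by one, lower it by one, and preserve it. For $n_a=[x]-\deg a\ge0$, counting steps in the exponential series gives
\[
a_U(x,-i\tau)=a_*^{(0)}(x,\tau)-Ua_*^{(1)}(x,\tau)+C_a(x)\,\tau^{n_a+1}+O(\tau^{n_a+2}).
\]
Here $a_*^{(0)}\propto\tau^{n_a}$ and $a_*^{(1)}\propto\tau^{n_a+1}$ are the functions \eqref{eq:duhamel} for $\eta=0$. The coefficient $C_a$ comes from the level $\deg a-1$ and does not depend on $U$. The term of order $\tau^{n_a+n_b+1}$ in $a_Ub_{-U}-a_{-U}b_U$ is therefore
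\[
2U\big(a_*^{(0)}b_*^{(1)}-b_*^{(0)}a_*^{(1)}\big),
\]
and it must vanish. If $n_a<0$ or $n_b<0$, this expression vanishes trivially. So $a_*,b_*$ satisfy Eq.~\eqref{eq:bilinear} with $\eta=0$. Since $a_*$ is symmetric and nonzero, $Va_*^{(0)}\not\equiv0$ by the last paragraph of Sect.~\ref{sec:asym}. The Proposition makes $b_*$ a multiple of $a_*$, a contradiction. $\blacksquare$

\subsection{Mixed states and general observables}

If all observables of Ref.~\cite{Deuchert} are admitted, neither purity nor localization is needed. We call a bounded hermitian operator $A$ even if $\Theta A\Theta=A$ and odd if $\Theta A\Theta=-A$.

\medskip\noindent\textbf{Theorem~3:} \textit{Fix $U\ne0$, $N\ge2$ and $d\ge1$, for bosons or fermions.}
\begin{itemize}
\item[(i)] \textit{A density matrix $\rho$ gives equal expectation values under $H(U)$ and $H(-U)$, for all even observables and all times, if and only if the range of $\rho-\Theta\rho\Theta$ consists of collision-free states. For bosons on a chain this means $\Theta\rho\Theta=\rho$.}
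\item[(ii)] \textit{A bounded observable $O$ has equal expectation values under $H(U)$ and $H(-U)$, for all initial states with $\Theta\psi=\psi$ and all times, if and only if the Heisenberg evolution of $O-\Theta O\Theta$ is the same for every interaction strength.}
\end{itemize}

\noindent\textbf{Proof:} Let $A$ be the odd operator $\rho-\Theta\rho\Theta$ or $O-\Theta O\Theta$, and put $A_U(t)=e^{-iH(U)t}Ae^{iH(U)t}$. By Eq.~\eqref{eq:theta}, the difference of the two expectation values is $\mathrm{Tr}[OA_U(t)]$ in case (i) and $\langle\psi|A_U(-t)|\psi\rangle$ in case (ii). Only the even part of $A_U$ contributes, and this part is $(A_U-A_{-U})/2$. It must vanish if all the differences do. In case (i) this follows by choosing it as the observable. In case (ii) it follows by polarization in the real Hilbert space $\{\psi:\Theta\psi=\psi\}$.

In both cases the symmetry is thus equivalent to $A_U(t)=A_{-U}(t)$ for all $t$. Differentiating this equality gives $[V,A_U(t)]=0$. So $A_U$ solves the free equation of motion, and
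\begin{equation}
[V,A_0(t)]=0\quad\text{for all }t.
\label{eq:comm}
\end{equation}
Conversely, Eq.~\eqref{eq:comm} makes $A_0(t)$ the solution for every interaction strength. This proves (ii).

In case (i), Eq.~\eqref{eq:comm} holds if the range of $A$ is collision-free. For the converse, let $\Pi$ be the spectral projection of the compact operator $A$ for a nonzero eigenvalue. It has finite rank, and its free evolution $\Pi_0(t)$ commutes with $V$. Since $V$ has integer eigenvalues, $\mathrm{Tr}[V\Pi_0(t)]$ is a continuous integer-valued function, hence constant.

Two distinguishable free particles started on given sites coincide at time $t$ with probability at most $\sup_nJ_n(2t)^{2d}$, where $J_n$ is the Bessel function. This bound tends to zero. By linearity and density, $Ve^{iTt}\to0$ strongly. The constant is therefore zero. As $V\ge0$, we get $V\Pi_0(t)=0$ for all $t$, which is the claim. $\blacksquare$

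\section{Summary and Outlook}
\label{sec:sum}

We have turned the sufficient condition for the $U\to-U$ symmetry of Hubbard dynamics on $\mathbb Z^d$ into a necessary and sufficient one. An exponentially localized pure state whose particles collide hides the sign of $U$ from the occupation statistics only if it is an eigenvector of $\Theta$. This holds for any particle number, in any dimension, and for both bosons and fermions. In particular, if the response of first order in $U$ vanishes, then all odd orders vanish. For finitely supported bosonic states on a chain, any single $U\neq0$ decides the question. Theorem~3 gives the largest class of mixed states compatible with the observables of Ref.~\cite{Deuchert}, and the largest class of observables compatible with its states.

Theorem~1 concerns the full occupation statistics. A coarser quantity, such as the total pair probability, can also be protected by antiunitary operators that contain a lattice reflection \cite{Yu}. We have not settled whether Theorem~1 extends to all square summable states, or whether Theorem~2 extends to fermions and to $d\geq2$. Lattices with a trap or a magnetic flux are a further open case.

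\appendix

\section{Derivation of Eq.~\eqref{eq:formal}}
\label{app:saddle}

Take $k\in\Omega$ with rational velocities, and let $\tau\to\infty$ through values for which $x=\tau v$ lies in $\mathbb Z^D$. We recover $a^{(0)}$ and $a^{(1)}$ by integrating their transforms against $e^{-(k+i\theta)\cdot x}$ over $\theta\in[-\pi,\pi]^D$. Note that
\[
\mathrm{Re}\,E(k+i\theta)=\sum_l\varepsilon(k_l)\cos\theta_l .
\]
By Eq.~\eqref{eq:u}, the transform of $V_{12}a^{(0)}(\sigma)$ at $k+i\theta$ is bounded by $\|a\|_\gamma e^{\sigma(E(k)-\Delta(k))}$, and $\Delta(k)>0$. In $a^{(1)}$ it is multiplied by $e^{(\tau-\sigma)E(k+i\theta)}$ and integrated over $0\le\sigma\le\tau$.

Choose $\theta_0$ so small that $\mathrm{Re}\,E(k+i\theta)\ge E(k)-\Delta(k)/2$ on the cube $|\theta_l|\le\theta_0$. On this cube, extending the $\sigma$ integral to infinity causes an error $O(e^{\tau(E(k)-\Delta(k))})$. Outside the cube, $\mathrm{Re}\,E(k+i\theta)$ stays below $E(k)$ by a fixed amount, so the whole integral is $O(e^{\tau(E(k)-c)})$ for some $c>0$. The same estimates hold for the other pairs, and the last one holds for $a^{(0)}$. Hence
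\[
a^{(0)}(\tau v,\tau)/\mathcal N\sim\av{\hat a},\qquad a^{(1)}(\tau v,\tau)/\mathcal N\sim\av{G_a},
\]
where
\[
\mathcal N=e^{\tau(E(k)-k\cdot v)}\int_{|\theta_l|\le\theta_0}e^{\tau\phi(\theta)}\frac{d\theta}{(2\pi)^D}.
\]
The last integral is asymptotic to a positive multiple of $\tau^{-D/2}$, so the relative errors are exponentially small. The same expansions hold for $b$. Uniqueness of asymptotic expansions turns Eq.~\eqref{eq:bilinear} into Eq.~\eqref{eq:formal} at the point $k$. Since $\varepsilon''>0$, points with rational velocities are dense in $\Omega$. Each coefficient of Eq.~\eqref{eq:formal} is continuous in $k$, so the identity holds on all of $\Omega$.

\section{The threshold singularity for $d\ge2$}
\label{app:threshold}

Let $\eta=1$ and $d\ge2$. We regard Eq.~\eqref{eq:G} as a function of independent variables $(\kappa,\Delta,k')$ near their values at $k^0$. Put $\Lambda(\Delta)=\sqrt\Delta$ for odd $d$ and $\Lambda(\Delta)=\ln\Delta$ for even $d$.

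\medskip\noindent\textbf{Lemma:} \textit{For small $\Delta>0$ one has $G^{12}_a=\alpha_a+\Lambda(\Delta)\beta_a$, where $\alpha_a$ and $\beta_a$ are holomorphic in $(\kappa,\Delta,k')$, including at $\Delta=0$. If $\beta_a\equiv0$, then $a$ is collision-free.}

\medskip\noindent\textbf{Proof:} Substitute $z_\mu=2\sin(q_\mu/2)$, so that $\omega_\kappa=\sum_\mu\varepsilon(\kappa_\mu)z_\mu^2$. The amplitude
\[
A(z)=\hat a(\kappa+iq,\kappa-iq,k')\prod_\mu\frac{dq_\mu}{dz_\mu}
\]
is holomorphic near $z=0$. For a small fixed $z_0$, the region $|z|>z_0$ contributes a holomorphic function to $G_a^{12}$. In the ball write $z=r\mathbf n$ with $|\mathbf n|=1$, and put $Q=\sum_\mu\varepsilon(\kappa_\mu)\mathbf n_\mu^2$, which has positive real part. Averaging over $\pm\mathbf n$ turns $A$ into a holomorphic function $A_{\mathbf n}(r^2)$. Replacing it by $A_{\mathbf n}(-\Delta/Q)$ changes the integral by a holomorphic function, because the difference is divisible by $\Delta+Qr^2$. With $y=\Delta/Q$, the remaining radial integral is
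\[
\int_0^{z_0}\frac{r^{d-1}\,dr}{r^2+y}=(\text{holomorphic in }y)+\mathrm{const}\cdot y^{\lfloor d/2\rfloor-1}\Lambda(y).
\]
Integration over $\mathbf n$ proves the first claim.

Now let $\beta_a\equiv0$, and take $(\kappa,k')$ real and close to the base point. Consider the complex measure obtained from $\hat a\,dq/(2\pi)^d$ under the map $q\mapsto\omega_\kappa(q)\geq0$. Its Stieltjes transform is $G_a^{12}$ and its Laplace transform is $u_a$. The former is holomorphic at $\Delta=0$, so by Stieltjes inversion the measure vanishes near zero. Thus $u_a(\sigma)$ decays exponentially as $\sigma\to+\infty$. Laplace's method gives, with a nonzero constant,
\[
u_a(\sigma)\sim\mathrm{const}\cdot\sigma^{-d/2}\sum_{n\ge0}\frac{c_n(\kappa,k')}{n!\,(4\sigma)^n},\qquad
c_n=\Big(\sum_\mu\frac{\partial_{z_\mu}^2}{\varepsilon(\kappa_\mu)}\Big)^{\!n}A\,\Big|_{z=0}.
\]
Hence all $c_n$ vanish at these points. They are meromorphic functions of $(\kappa,k')$ in the whole tube, so they vanish identically.

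Next take $(\kappa,k')$ purely imaginary with all $\varepsilon(\kappa_\mu)\ne0$. Then $\omega_\kappa$ is real, and we estimate $u_a(it)$ for $t\to\pm\infty$. The integrand in Eq.~\eqref{eq:u} is periodic and holomorphic for $|\mathrm{Im}\,q_\mu|<\gamma$, and the exponential factorizes over $\mu$. Deform each $q_\mu$ contour within this strip so that it passes through $0$ and $\pi$ along short arcs of steepest descent, and so that its exponential factor is $O(e^{-c|t|})$ elsewhere. Up to exponentially small terms, $u_a(it)$ is then a sum of local integrals at the points $q^*\in\{0,\pi\}^d$.

Put $\kappa^*=\kappa+iq^*$. Periodicity gives
\begin{align*}
\hat a\big(\kappa+i(q^*+q),\kappa-i(q^*+q),k'\big)&=\hat a(\kappa^*+iq,\kappa^*-iq,k'),\\
\omega_\kappa(q^*+q)&=\omega_\kappa(q^*)+\omega_{\kappa^*}(q).
\end{align*}
On the arcs use real coordinates $y_\mu$ with $y_\mu^2=\pm i\varepsilon(\kappa^*_\mu)z_\mu^2$. Up to a factor of constant modulus, the local integral becomes $\int e^{-|t||y|^2}\tilde A(y)\,dy$ over a small cube. Here $\tilde A$ is analytic and
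\[
(\nabla_y^2)^n\tilde A(0)=(\mp i)^nc_n(\kappa^*,k')=0\quad\text{for all }n\geq0.
\]
The mean of an analytic function over a small sphere $|y|=r$ is a power series in $r^2$ whose coefficients are multiples of these numbers (Pizzetti's formula). All such means vanish, so each local integral is exponentially small.

Thus $u_a(it)$ decays exponentially in both time directions. It is also the Fourier transform of a compactly supported measure. That measure then has a real analytic density of compact support, and so it is zero. We conclude that $u_a\equiv0$ for a dense set of imaginary $(\kappa,k')$, which gives $V_{12}a^{(0)}\equiv0$. By permutation symmetry the same holds for every pair in $\mathcal P$. $\blacksquare$

\section{Proof of the Proposition for $d\ge2$}
\label{app:higher}

Let $Z=\{k\in B:\Delta(k)=0\}$. For $d\ge2$ this complex hypersurface contains points with arbitrarily small $p\neq0$, and $d\Delta\ne0$ at these points. We use the following observation near such a point. Let $X$ be a holomorphic vector field with $X\Delta\ne0$, and let $F$ be meromorphic of order $n$ along $Z$. Then $XF$ has order $n-1$ if $n\neq0$, and it has no pole along $Z$ if $n=0$. In particular,
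\begin{equation}
XF\text{ never has order }-1,\qquad\text{and}\qquad XF\not\equiv0\text{ if }n\ne0 .
\label{eq:order}
\end{equation}
No meromorphic function $F$ on $B$ satisfies $F^2=\Delta$ or $dF=d\Delta/\Delta$, as one sees by comparing orders. So if $F_0+\Lambda(\Delta)F_1=0$ on a real open subset of $B$, with $F_0,F_1$ meromorphic in $B$, then $F_0=F_1=0$.

\textit{Step 1: the form of $m$.} Equation~\eqref{eq:formal} and rule \eqref{eq:rule} give $G_b=mG_a$. We insert the Lemma and compare the coefficients of $\Lambda$. This yields $\beta_b=m\beta_a$ with $\beta_a\not\equiv0$. Hence $m=M(\kappa,\Delta,k')$ for a meromorphic function $M$. Writing $\nabla_i$ and $v_i$ for the $d$-component gradient and velocity of particle $i$, we get $\nabla_1m-\nabla_2m=(\partial_\Delta M)(v_1-v_2)$. By analytic continuation and permutation invariance,
\begin{equation}
(\nabla_im-\nabla_jm)\wedge(v_i-v_j)=0\qquad\text{on $\mathcal T$, for all }\{i,j\}\in\mathcal P .
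\label{eq:wedge}
\end{equation}

Suppose that $M$ is not constant. Let $n_0$ be the lowest order at $\Delta=0$ among its first derivatives, and define
\[
(\zeta_\mu,\lambda,\xi_j)=\Delta^{-n_0}\big(\tfrac12\partial_{\kappa_\mu}M,\ \partial_\Delta M,\ \nabla_jM\big)\big|_{\Delta=0},\qquad j\ge3 .
\]
These are meromorphic functions of $(\kappa,k')$, and not all of them vanish identically. We will show that they all do. Below, $(\kappa,k')$ is taken outside a proper analytic subset, so that the rescaled derivatives are holomorphic at $\Delta=0$. The vector field $X=\Delta^{-n_0}\Gamma(m,\cdot)$ is then holomorphic near the corresponding points of $Z$.

\textit{Step 2: $X$ is tangent to $Z$.} Write $G_a/\hat a=s_0+\Lambda s_1$, with $s_0$ meromorphic and $s_1=\beta_a/\hat a\not\equiv0$. Rule \eqref{eq:rule} gives $X(s_0+\Lambda s_1)=0$. Separating the coefficients of $1$ and $\Lambda$, we find
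\[
X(\Delta s_1^2)=0\quad(d\text{ odd}),\qquad\quad Xs_1=0,\ \ X(s_0/s_1)=-\frac{X\Delta}{\Delta}\quad(d\text{ even}).
\]
The function $\Delta s_1^2$ has odd order along $Z$. If $X\Delta$ were nonzero at a point of $Z$ with $p\neq0$, either case would contradict Eq.~\eqref{eq:order}. Hence $X\Delta=0$ on $Z$.

\textit{Step 3: $\lambda=\zeta_\mu=0$.} Put $g_\mu^\pm=\varepsilon'(\kappa_\mu\pm p_\mu)-\varepsilon'(\kappa_\mu)$. These are the derivatives of $\Delta$ with respect to $k_{1\mu}$ and $k_{2\mu}$. On $Z$ we therefore have
\[
X\Delta=\sum_\mu\sum_\pm\frac{(\zeta_\mu+\lambda g_\mu^\pm)\,g_\mu^\pm}{\varepsilon''(\kappa_\mu\pm p_\mu)} .
\]
Abbreviate $C_\mu=\cosh\kappa_\mu$, $S_\mu=\sinh\kappa_\mu$, $c_\mu=\cosh p_\mu$ and $\Delta_\mu=4C_\mu(c_\mu-1)$, so that $\Delta=\sum_\mu\Delta_\mu$. Using $\varepsilon=2\cosh$ and $\cosh(\kappa_\mu+p_\mu)\cosh(\kappa_\mu-p_\mu)=c_\mu^2+S_\mu^2$, we compute
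\[
\sum_\pm\frac{g_\mu^\pm}{\varepsilon''(\kappa_\mu\pm p_\mu)}=-\frac{\Delta_\mu S_\mu}{2(c_\mu^2+S_\mu^2)},\qquad
\sum_\pm\frac{(g_\mu^\pm)^2}{\varepsilon''(\kappa_\mu\pm p_\mu)}=\Delta_\mu\Big(1+\frac{c_\mu+S_\mu^2}{c_\mu^2+S_\mu^2}\Big).
\]
Step 2 thus states that $\sum_\mu\Delta_\mu h_\mu(c_\mu)=0$ whenever $\sum_\mu\Delta_\mu=0$, where
\[
h_\mu(c)=\frac{\lambda(c+S_\mu^2)-\zeta_\mu S_\mu/2}{c^2+S_\mu^2}.
\]
Take $(\kappa,k')$ real with all $S_\mu\ne0$. For $\mu\ne\nu$ set $\Delta_\mu=-\Delta_\nu=y$, and set the other components to zero. Then
\[
h_\mu\Big(1+\frac{y}{4C_\mu}\Big)=h_\nu\Big(1-\frac{y}{4C_\nu}\Big)
\]
for small $y\neq0$, and hence as rational functions of $y$. The possible poles on the left have real part $-4C_\mu<0$. Those on the right have real part $4C_\nu>0$. So $h_\mu$ has no pole. Its numerator has degree at most one and vanishes at both points $c=\pm iS_\mu$, so it is zero. This gives $\lambda=\zeta_\mu=0$ on a real open set, and therefore identically.

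\textit{Step 4: $\xi_j=0$.} For $j\ge3$ choose $i\in\{1,2\}$ with $\{i,j\}\in\mathcal P$. Multiply Eq.~\eqref{eq:wedge} by $\Delta^{-n_0}$ and restrict it to $Z$. By Step 3 the term $\Delta^{-n_0}\nabla_im$ vanishes there, so $\xi_j\wedge(v_i-v_j)=0$ on $Z$. Fix $(\kappa,k')$ and a direction $\mu$, and take a point of $Z$ with $p_\mu\ne0$. Reversing the sign of $p_\mu$ keeps the point on $Z$ and leaves $\xi_j$ and $v_j$ unchanged. It changes $v_i$ by a nonzero vector along the axis $\mu$. So $\xi_j$ is parallel to every coordinate axis. Since $d\ge2$, it vanishes.

Steps 3 and 4 contradict the choice of $n_0$. Hence $m$ is constant. $\blacksquare$

\end{document}
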